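\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage[a4paper,left=2.8cm,right=2.8cm,top=2.8cm,bottom=3.4cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,lmodern}
\usepackage[unicode=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}

\title[A Riesz equilibrium problem and integration along chords]
{On the solution of a Riesz equilibrium problem\\by integration along chords}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Equilibrium measure; Riesz kernel; Quadratic external field;
  Arcsine distribution; Frostman conditions; X-ray transform}
\subjclass[2020]{31A15; 31B10; 31B15; 44A12}

\begin{document}

\begin{abstract}
  This note gives a short elementary proof of a theorem of Chafa\"i, Saff, and
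  Womersley: in every dimension $d\geq2$, the Riesz kernel of exponent $s=d-3$
  with a quadratic external field has for equilibrium measure the radial
  arcsine distribution on an explicit ball. In polar coordinates centered at
  an arbitrary point, the Jacobian cancels the singularity of the force, and
  only the mass and the mean of an arcsine law on each chord remain to be
  computed. The potential plus external field is then a constant plus a
  non-negative integral over the lines that miss the ball. This one identity
  gives the two Euler\,--\,Lagrange conditions together, the logarithmic case
  included. No hypergeometric or Bessel function, regularity theory, or
  maximum principle is needed.
\end{abstract}
\maketitle

{\footnotesize\tableofcontents}

\section{Introduction and main results}

Our purpose is to derive the main theorem of Chafa\"i, Saff, and Womersley
\cite{CSW} (Theorem \ref{th:csw} below) from a geometric formula for the
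potential (Theorem \ref{th:main} below), whose proof takes only polar
coordinates and the Fubini theorem. The note is self-contained. The classical
fact that the Euler\,--\,Lagrange conditions imply minimality and uniqueness is
reproved in Appendix \ref{ap:tools}.

We first fix the setting, with the normalizations of \cite{CSW}. The dimension
is an integer $d\geq2$. For $s>-2$, the Riesz $s$-kernel on $\R^d$ is
\[
  K_s(x):=
  \begin{cases}
    \mathrm{sign}(s)\,|x|^{-s}&\text{if $s\neq0$},\\
    -\log|x|&\text{if $s=0$},
  \end{cases}
\]
with $K_s(0)=+\infty$ when $s\geq0$. Write $B_R:=\{x\in\R^d:|x|\leq R\}$. Two
external fields $V$ will occur: the \emph{quadratic field}
$\gamma\left|\cdot\right|^2$ with $\gamma>0$, and the \emph{hard wall} of
radius $R$, equal to $0$ on $B_R$ and to $+\infty$ elsewhere. The energy of a
probability measure $\mu$ on $\R^d$ is
\begin{equation}\label{eq:I}
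  \mathrm{I}(\mu):=\iint\bigl(K_s(x-y)+V(x)+V(y)\bigr)\mu(\dd x)\mu(\dd y)
  \in(-\infty,+\infty].
\end{equation}
We say that a probability measure $\nu$ is \emph{the equilibrium measure} if
$\mathrm{I}(\mu)>\mathrm{I}(\nu)$ for every probability measure $\mu\neq\nu$.
The potential of a compactly supported $\nu$ is $U_s^\nu:=K_s*\nu$.

Let $\sigma$ be the uniform probability measure on the unit sphere $\Sph$,
whose area is $|\Sph|=2\pi^{d/2}/\Gamma(\frac d2)$. The \emph{radial arcsine
distribution} on $B_R$ is
\begin{equation}\label{eq:nu}
  \nu_R(\dd y):=f(y)\,\dd y,
  \quad\text{where}\quad
  f(y):=\frac{C\,\mathbf{1}_{|y|<R}}{\sqrt{R^2-|y|^2}}
  \quad\text{and}\quad
  C:=\frac{\Gamma(\frac{d+1}{2})}{\pi^{\frac{d+1}{2}}R^{d-1}}.
\end{equation}
Its total mass is
$\frac12C|\Sph|R^{d-1}\mathrm{Beta}(\frac d2,\frac12)=1$.

\begin{theorem}[Chafa\"i\,--\,Saff\,--\,Womersley {\cite[Th.~1.4]{CSW}}]
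  \label{th:csw}
  Let $d\geq2$ and $\gamma>0$, and set
  \begin{equation}\label{eq:R}
    R:=\left(\frac{c\sqrt{\pi}}{4\gamma}
      \frac{\Gamma(\frac{d+1}{2})}{\Gamma(\frac{d+2}{2})}\right)^{\frac{1}{d-1}},
    \quad\text{where}\quad
    c:=\begin{cases}|d-3|&\text{if $d\neq3$},\\1&\text{if $d=3$}.\end{cases}
  \end{equation}
  Then $\nu_R$ is the equilibrium measure for $s=d-3$ and
  $V=\gamma\left|\cdot\right|^2$. It is also the equilibrium measure for
  $s=d-1$ and the hard wall of radius $R$.
\end{theorem}

Theorem \ref{th:csw} is proved in Section \ref{se:csw}. Its last assertion is a
case of a classical theorem of M.~Riesz \cite{Riesz}, see also
\cite[\S~II.3.13]{Landkof}. Here it comes out of the same computation as the
first one.

The difficulty is to show that $U_{d-3}^{\nu_R}+V$ is constant on $B_R$ and no
smaller outside. In \cite{CSW}, the equality is deduced from the integral
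formula of Riesz and the Weyl lemma. The inequality uses a maximum principle
and the boundary behavior of hypergeometric functions, with separate
computations for $d=2$ and $d=3$. Other proofs are available, and they cover
whole intervals of exponents. For the equivalent problem with quadratic
attraction between particles, Carrillo and Shu \cite[Th.~5.1]{CS1} prove the
minimality of the steady states computed by Carrillo and Huang \cite{CH}. Frank
and Matzke \cite[Th.~2]{FM} express the potential as a ${}_2F_1$ function by
means of Bessel integrals and analytic continuation, and then prove a convexity
property of this function. The anisotropic theorem of Frank, Mateu, Mora,
Rondi, Scardia, and Verdera \cite{FMMRSV}, which allows $s=d-3$ for
$4\leq d\leq8$, also rests on Bessel and hypergeometric functions. Li and Wang
\cite[\S\S~1.2, 2.5]{LW} indicate a further verification, through a
Laplace\,--\,Gaussian representation of the potential. For exponents $s>d-3$,
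see also \cite{BFMS,BLY}.

For $s=d-3$, the following identity replaces these arguments. For $x\in\R^d$
and $\theta\in\Sph$, let
\[
  \rho(x,\theta):=\sqrt{|x|^2-(x\cdot\theta)^2}
\]
be the distance from the origin to the line $x+\R\theta$.

\begin{theorem}[Main result]\label{th:main}
  Let $d\geq2$ and $\gamma>0$, let $R$ be as in \eqref{eq:R}, and set
  $U:=U_{d-3}^{\nu_R}$. Then $U$ is finite everywhere and, for all $x\in\R^d$,
  \begin{equation}\label{eq:main}
    U(x)+\gamma|x|^2
    =U(0)+\gamma d\int_{\{\rho(x,\theta)>R\}}
    (x\cdot\theta)^2\Bigl(1-\frac{R^2}{\rho(x,\theta)^2}\Bigr)\sigma(\dd\theta).
  \end{equation}
\end{theorem}

Theorem \ref{th:main} is proved in Section \ref{se:main}.

The integrand in \eqref{eq:main} is non-negative, and the integral runs over
the lines through $x$ that miss $B_R$. There is no such line when $x\in B_R$.
Thus \eqref{eq:main} contains both the equality and the inequality that we
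need.

The ingredients are old. Computing a force along the lines through the point
where it acts goes back to Newton \cite[Book~I, Prop.~70]{Newton}. In contact
mechanics, polar coordinates centered at that point are the standard way to
integrate the densities $(R^2-|y|^2)^{\pm1/2}$ on a disc against $1/|x-y|$, see
\cite[\S~3.4]{Johnson}. This is the closest precedent that we know, and it
includes \eqref{eq:mass} below for $d=2$. That $f$ has the same integral on all
chords is well known in tomography, see for instance \cite{IP}. Formulas that
write a potential as an average over directions, with an integrand that changes
form only for points outside the support, are obtained in \cite{MMRSV,FMMRSV}
by Fourier inversion, and reductions to a lower dimension by projection are
used in \cite{CS2,Shu}. The contribution of this note is to apply the chord
computation to the \emph{gradient} of $K_{d-3}$, which settles the external
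field problem on the whole space. We have not found this argument, or
\eqref{eq:main}, in the literature.

\section{Proofs}

\subsection{Proof of Theorem \ref{th:main}}\label{se:main}

We compute the force generated by $\nu_R$, and then integrate it along a
radius.

\subsubsection{Integration along chords}

\begin{lemma}[Mass and mean on chords]\label{le:chords}
  Let $R>0$ and $W:=\frac{\pi}{2}C|\Sph|$. For $x\in\R^d$, let
  $H(x):=\{\theta\in\Sph:\rho(x,\theta)<R\}$ be the set of directions of the
  lines through $x$ that hit the open ball. Then
  \begin{align}
    \int\frac{\nu_R(\dd y)}{|x-y|^{d-1}}
    &=W\sigma(H(x)),\label{eq:mass}\\
    \int\frac{x-y}{|x-y|^{d-1}}\,\nu_R(\dd y)
    &=W\int_{H(x)}(x\cdot\theta)\,\theta\,\sigma(\dd\theta).\label{eq:mean}
  \end{align}
\end{lemma}

\begin{proof}
  The polar coordinates $y=x+t\theta$, with $t\in\R$ and $\theta\in\Sph$, cover
  $\R^d\setminus\{x\}$ twice. Hence
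  \begin{equation}\label{eq:polar}
    \int_{\R^d}\frac{g(y)}{|x-y|^{d-1}}\,\dd y
    =\frac{|\Sph|}{2}\int_{\Sph}\Bigl(\int_{\R}g(x+t\theta)\,\dd t\Bigr)
    \sigma(\dd\theta)
  \end{equation}
  whenever $g\geq0$ or the left-hand side converges absolutely. If
  $\theta\notin H(x)$, then $f$ vanishes on the line $x+\R\theta$. If
  $\theta\in H(x)$, then
  \[
    R^2-|x+t\theta|^2=h^2-(t+x\cdot\theta)^2,
    \quad\text{where}\quad h:=\sqrt{R^2-\rho(x,\theta)^2}>0,
  \]
  and the substitution $t=-x\cdot\theta+h\sin\alpha$, $|\alpha|<\frac\pi2$,
  turns $f(x+t\theta)\,\dd t$ into $C\,\dd\alpha$. Therefore
  \[
    \int_{\R}f(x+t\theta)\,\dd t=\pi C
    \quad\text{and}\quad
    \int_{\R}t\,f(x+t\theta)\,\dd t=-\pi C\,(x\cdot\theta).
  \]
  Taking $g=f$ in \eqref{eq:polar} gives \eqref{eq:mass}. Since $|x-y|$ is
  bounded for $y\in B_R$, we may then take $g(y)=(x-y)f(y)$, where
  $x-y=-t\theta$, and this gives \eqref{eq:mean}.
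\end{proof}

\subsubsection{Completion of proof}

For every $d\geq2$, including $d=3$, we have
\[
  \nabla K_{d-3}(z)=-c\,\frac{z}{|z|^{d-1}}\quad(z\neq0)
  \qquad\text{and}\qquad
  cW=\frac{c\sqrt{\pi}\,\Gamma(\frac{d+1}{2})}{\Gamma(\frac d2)R^{d-1}}
  =2\gamma d,
\]
the last equality being the definition \eqref{eq:R} of $R$. The function
$|z|^{d-1}K_{d-3}(z)$ is bounded on bounded subsets of $\R^d\setminus\{0\}$, so
$U$ is finite everywhere by \eqref{eq:mass}.

Fix $x\in\R^d$. The segment $[0,x]$ is $\nu_R$-negligible because $d\geq2$, and
for $y$ off this segment,
\[
  K_{d-3}(x-y)-K_{d-3}(-y)=-c\int_0^1\frac{x\cdot(ux-y)}{|ux-y|^{d-1}}\,\dd u.
\]
We integrate with respect to $\nu_R(\dd y)$. By \eqref{eq:mass}, the double
integral of the absolute value of the fraction is at most $|x|(|x|+R)W$. So the
Fubini theorem applies, and \eqref{eq:mean} at the point $ux$ gives
\begin{equation}\label{eq:hit}
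  U(x)-U(0)
  =-\gamma d\int_0^12u\int_{H(ux)}(x\cdot\theta)^2\,\sigma(\dd\theta)\,\dd u.
\end{equation}
On the other hand, $\int(x\cdot\theta)^2\sigma(\dd\theta)=|x|^2/d$ by rotation
invariance, so that
\begin{equation}\label{eq:all}
  \gamma|x|^2
  =\gamma d\int_0^12u\int_{\Sph}(x\cdot\theta)^2\,\sigma(\dd\theta)\,\dd u.
\end{equation}
In the sum of \eqref{eq:hit} and \eqref{eq:all}, only the pairs $(u,\theta)$
with $\theta\notin H(ux)$ remain, namely those with $u\rho(x,\theta)\geq R$.
Since $\int_{R/\rho}^12u\,\dd u=1-R^2/\rho^2$ for $\rho>R$, we obtain
\eqref{eq:main}.\hfill\qedsymbol

\subsection{Proof of Theorem \ref{th:csw}}\label{se:csw}

By the Euler\,--\,Lagrange criterion (Lemma \ref{le:EL}), it suffices to check
that $U_s^{\nu_R}$ is bounded above, and that $U_s^{\nu_R}+V$ is equal to a
finite constant on $B_R$ and is no smaller elsewhere.

For $s=d-3$ and the quadratic field, $U\leq U(0)$ by \eqref{eq:hit}. By
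\eqref{eq:main}, $U+V\geq U(0)$ on $\R^d$, with equality on $B_R$ since
$\rho(x,\theta)\leq|x|$.

For $s=d-1$ and the hard wall, \eqref{eq:mass} reads
$U_{d-1}^{\nu_R}(x)=W\sigma(H(x))\leq W$. Equality holds on $B_R$, because
$H(x)$ is the whole sphere if $|x|<R$, and the sphere minus an equator if
$|x|=R$. Outside $B_R$ we have $V=+\infty$.\hfill\qedsymbol

\begin{remark}[Logarithmic case]
  When $d=3$, the cosine $t=x\cdot\theta/|x|$ is uniform on $[-1,1]$ under
  $\sigma$, and $3\gamma R^2=1$. For $\lambda:=|x|/R\geq1$, the last term of
  \eqref{eq:main} is therefore
  \[
    \int_0^{\sqrt{1-\lambda^{-2}}}
    \Bigl(\lambda^2t^2-\frac{t^2}{1-t^2}\Bigr)\dd t
    =\frac{\lambda^2+2}{3\lambda}\sqrt{\lambda^2-1}
    -\log\bigl(\lambda+\sqrt{\lambda^2-1}\bigr),
  \]
  in agreement with \cite[Lem.~B.4]{CSW}.
\end{remark}

\begin{remark}[Role of the exponent]
  For a general $s$, the product of $\nabla K_s(t\theta)$ and the Jacobian
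  $|t|^{d-1}$ is a constant multiple of $\mathrm{sign}(t)|t|^{d-2-s}\theta$.
  This is linear in $t$ exactly when $s=d-3$, in which case each chord acts as
  if its mass sat at its midpoint. The proof above is specific to this
  exponent, and does not replace \cite{CS1,FM} for the other ones.
\end{remark}

\appendix

\section{Useful tools}\label{ap:tools}

The two lemmas below are standard background, taken for granted in \cite{CSW},
and do not involve the arcsine distribution. See \cite{Landkof} and
\cite[\S~4.4]{BHS}, and \cite[Lem.~3.1]{CGZ} for the Gaussian argument. We give
the usual proofs, in a form that covers all $s>-2$ and measures with unbounded
support.

\subsection{Positivity of Riesz kernels}

\begin{lemma}[Conditional strict positivity]\label{le:pos}
  Let $s>-2$ and let $\eta\neq0$ be a finite signed measure on $\R^d$ with
  $\eta(\R^d)=0$. If $K_s(x-y)$ is integrable for $|\eta|\otimes|\eta|$, then
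  $\iint K_s(x-y)\eta(\dd x)\eta(\dd y)>0$.
\end{lemma}

\begin{proof}
  Set $b_s:=1/|\Gamma(\frac s2)|$ for $s\neq0$, $b_0:=\frac12$, and
  $\mathrm{sign}(0):=0$. Then
  \[
    K_s(z)=\mathrm{sign}(s)
    +b_s\int_0^\infty\bigl(\mathrm{e}^{-t|z|^2}-\mathrm{e}^{-t}\bigr)
    t^{\frac s2-1}\,\dd t.
  \]
  Indeed, the two sides agree for $|z|=1$ and have the same derivative in
  $|z|>0$, and the case $z=0$ follows by monotone convergence. For fixed $z$
  the integrand has constant sign, so our integrability assumption justifies
  the Fubini theorem. As $\eta(\R^d)=0$, the terms independent of $z$ drop out,
  and
  \[
    \iint K_s(x-y)\eta(\dd x)\eta(\dd y)
    =b_s\int_0^\infty
    \Bigl(\iint\mathrm{e}^{-t|x-y|^2}\eta(\dd x)\eta(\dd y)\Bigr)
    t^{\frac s2-1}\,\dd t.
  \]
  The inner double integral equals
  $(4\pi t)^{-d/2}\int\mathrm{e}^{-|\xi|^2/(4t)}|\widehat\eta(\xi)|^2\dd\xi$,
  where $\widehat\eta(\xi):=\int\mathrm{e}^{\mathrm{i}\xi\cdot x}\eta(\dd x)$.
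  It is positive because $\widehat\eta$ is continuous and not identically zero.
\end{proof}

\subsection{Euler\,--\,Lagrange criterion (Frostman conditions)}

\begin{lemma}[Sufficiency]\label{le:EL}
  Let $s>-2$ and $R>0$, and let $V$ be a quadratic field or the hard wall of
  radius $R$. Let $\nu$ be a probability measure on $B_R$ with $U_s^\nu$
  bounded above. Suppose that, for some $m\in\R$, we have $U_s^\nu+V\geq m$ on
  $\R^d$, with equality on $B_R$. Then $\nu$ is the equilibrium measure.
\end{lemma}

\begin{proof}
  Since $s>-2$, the negative part of $K_s(x-y)$ is at most
  $A+\frac12(V(x)+V(y))$ for some constant $A$. Hence \eqref{eq:I} is well
  defined, and $\mathrm{I}(\mu)<\infty$ if and only if $V\in L^1(\mu)$ and
  $K_s(x-y)\in L^1(\mu\otimes\mu)$. As $U_s^\nu$ is bounded above, the same
  bound shows that $K_s(x-y)\in L^1(\mu\otimes\nu)$ whenever $V\in L^1(\mu)$.
  In particular $\mathrm{I}(\nu)<\infty$.

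  Now let $\mu\neq\nu$ be a probability measure with $\mathrm{I}(\mu)<\infty$,
  and put $\eta:=\mu-\nu$. All the integrals being absolutely convergent, we
  may expand the energy of $\nu+\eta$ to get
  \[
    \mathrm{I}(\mu)-\mathrm{I}(\nu)
    =2\int(U_s^\nu+V-m)\,\dd\mu+\iint K_s(x-y)\eta(\dd x)\eta(\dd y).
  \]
  The first term is non-negative by assumption, and the second is positive by
  Lemma \ref{le:pos}.
\end{proof}

\end{document}
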